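\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\ov{\overline}

\title{Five diagrams for doubly Hurwitz alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jones and Pierro proved that the alternating group $A_n$ has a Beauville structure with both generating triples of type $(2,3,7)$ once $n$ reaches an explicit bound, which depends on $n$ mod $14$ and is at most $589$. We give a short proof of their theorem, and lower $589$ to $455$. The proof uses five coset diagrams of degree at most $36$, all listed in full, and one classical theorem on primitive groups.
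\end{abstract}

\section{Introduction}

A {\em Beauville surface\/} $\mathcal S$ is the quotient of a product of two curves of genus at least $2$ by a free diagonal action of a finite group $G$, each curve being a Galois cover of the sphere with group $G$ and three branch points. The bound of Hurwitz on the number of automorphisms of a curve gives $|G|\le 1764\,\chi(\mathcal S)$, where $\chi$ is the topological Euler characteristic. The groups attaining equality are the {\em doubly Hurwitz Beauville groups}, or {\em dHB groups}, of Jones and Pierro~\cite{JP}. In algebraic terms, a non-trivial finite group is a dHB group if it has generating pairs $x_i,y_i$ $(i=1,2)$ with
\[x_i^2=y_i^3=(x_iy_i)^7=1,\]
such that none of the subgroups $\langle x_1\rangle$, $\langle y_1\rangle$, $\langle x_1y_1\rangle$ is conjugate to the corresponding subgroup $\langle x_2\rangle$, $\langle y_2\rangle$, $\langle x_2y_2\rangle$.

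Conder~\cite{Conder}, developing a method of Higman, showed that $A_n$ has one such generating pair for every $n\ge168$. Garion and Penegini~\cite{GP} used probabilistic results of Liebeck and Shalev~\cite{LS} to obtain Beauville structures of any prescribed hyperbolic types on all but finitely many alternating groups, with no explicit bound on the degree. In response to a question of Zvonkin, Jones and Pierro~\cite[Theorem~1.1]{JP} proved that $A_n$ is a dHB group if $n\equiv s$ mod~$(14)$ and $n\ge N_s$, where $N_0,\ldots,N_{13}$ are as in Table~\ref{bounds}. We will prove the following.

\begin{theorem}\label{main}
Let $n\equiv r$ {\rm mod}~$(7)$, where $0\le r\le 6$, and let $M_r$ be as in Table~\ref{bounds}. If $n\ge M_r$ or $n=447$, then $A_n$ is a dHB group. In particular, this holds for all $n\ge455$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccccc|}
\hline
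$r$ & 0&1&2&3&4&5&6\\
\hline
$M_r$ & 252&288&373&360&396&432&461\\
\hline
$N_r$ & 294&589&394&367&396&439&510\\
$N_{r+7}$ & 329&540&457&430&459&432&447\\
\hline
\end{tabular}
\caption{The bounds $M_r$, and the bounds $N_s$ of~\cite{JP}.}
\label{bounds}
\end{table}

This contains the theorem of Jones and Pierro, since $447$ is the only degree covered by their result which is less than the corresponding $M_r$.

The proof in~\cite{JP} draws on thirteen of Conder's diagrams, of degrees up to $108$, and on fourteen compound diagrams, one for each class mod~$(14)$. Each class comes with a prime for use in Jordan's theorem, and six classes need a modified construction. Here most of the work is done by three diagrams $\C,\E,\R$, whose degrees $21,28,36$ are the coefficients in the Riemann--Hurwitz formula. Attaching one of them to a chain adds exactly one fixed point of $x$, $y$ or $xy$ respectively, so these three numbers can be adjusted separately. The first generating pair comes from a chain beginning with a fourth diagram $\F$, and generation is proved with the prime $11$ for every $n$. The second pair is given by a single formula, and uses the prime $19$ for every $n$. A fifth diagram $\A$ is needed only when $n=461$.

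Joining diagrams along handles is the technique of Higman and Conder; Stothers~\cite{Stothers} also used it, to study the signatures of subgroups of the $(2,3,7)$ triangle group. Lemma~\ref{generation} is a variant of the `useful cycle' argument of Conder and Everitt~\cite{Conder,Everitt}. As in~\cite{Jones}, we allow diagrams with no reflection symmetry and work with a commutator. Distinguishing the two pairs by their numbers of fixed points is the strategy of~\cite{JP}. The diagrams $\A,\E,\F$ are Conder's, numbered from the maps drawn in~\cite{JP}, and our $\C$ comes from his by interchanging two consecutive free edges of its map. The diagram $\R$ and the $(*)$-joins defined below are not used in those constructions. The only result we quote in the proof is Theorem~\ref{Marggraf}.

\section{Techniques}

\subsection{A criterion for generation}

We need the following classical theorem (see~\cite[Theorem~13.5]{Wielandt}).

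\begin{theorem}[Jordan, Marggraf]\label{Marggraf}
Let $G$ be a primitive group of degree $n$. If a subgroup of $G$ permutes $m$ points transitively and fixes all the others, where $1<m<n/2$, then $G\ge A_n$.
\end{theorem}

Permutations act on the right. A {\em diagram\/} of degree $n>1$ is a pair of permutations $x,y$ of $n$ points such that $x^2=y^3=(xy)^7=1$ and $G=\langle x,y\rangle$ is transitive. Since $G$ is generated by the elements $y$ and $xy$ of odd order, it lies in $A_n$ and has no subgroup of index $2$.

Put $x'=y^{-1}xy$ and $w=xx'$. The transpositions of $x'$ are found by applying $y$ to the entries of those of $x$. Form a graph whose edges are the transpositions of $x$ and those of $x'$. Its components, which we call {\em zigzags}, are paths and closed circuits along which the two kinds of edge alternate. The {\em size\/} of a zigzag is its number of points. A path is a single cycle of $w$, while a closed zigzag splits into two cycles of $w$, each consisting of alternate points.

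\begin{lemma}\label{generation}
Let $p$ be an odd prime, and suppose that a diagram of degree $n>8p$ has exactly one zigzag $U$ of size divisible by $p$. Then $G=A_n$ if either
\begin{enumerate}
\item $|U|=p$, and $u,uy\in U$ for some point $u$; or
\item $U$ consists of two $p$-cycles $U_1,U_2$ of $w$, with $u,uy\in U_1$ and $uy^2\in U_2$ for some point $u$, and $U$ is not a union of blocks of any $G$-invariant partition into pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Some power $g$ of $w$ has order $p$ and support $U$. Consider a $G$-invariant partition into blocks of size $d>1$. If $g$ moves a block, then its $p$ images lie in $U$. This forces $d=2$ and makes $U$ a union of $p$ blocks, which is impossible in either case. Hence $g$ fixes every block, and the block $B$ containing $u$ contains the whole cycle of $w$ through $u$. Thus $By=B=Bw$, and therefore
\[Bx=Bx'=By^{-1}xy=Bxy.\]
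So $\{B,Bx\}$ is $G$-invariant. As $G$ is transitive and has no subgroup of index $2$, there is only one block. This proves that $G$ is primitive.

In case~(1), apply Theorem~\ref{Marggraf} to $\langle g\rangle$. In case~(2), the non-trivial cycles of $y^{-1}gy$ are $U_1y$, which meets both $U_1$ and $U_2$, and $U_2y$, which meets $U_1$. Hence $\langle g,y^{-1}gy\rangle$ is transitive on its support. This has at most $4p<n/2$ points, so Theorem~\ref{Marggraf} applies again.
\end{proof}

\subsection{Joining diagrams}

Let $a,b$ be distinct fixed points of $x$. For $k=1,2$, we call $(a,b)$ a {\em $(k)$-handle\/} if $b=a(xy)^k$, and then put $H=\{a,b\}$. We call $(a,b)$ a {\em $(*)$-handle\/} if $a$ and $b$ lie in different cycles of $xy$ and $x$ transposes $ay$ and $by$, and then put $H=\{a,ay,b,by\}$.

Suppose that disjoint diagrams $\D$ and $\ov\D$ have handles $(a,b)$ and $(\bar a,\bar b)$ of the same type $k\in\{1,2,*\}$. Let $\sigma$ transpose each point of $H$ with the corresponding point of $\ov H$, and fix all other points. The {\em join\/} $\D(k)\ov\D$ is the union of the two diagrams, with $x$ replaced by $\sigma x$ and $y$ unchanged. We abbreviate $\D(1)\ov\D$ to $\D+\ov\D$.

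Write $v(\D)=(\alpha,\beta,\gamma)$ for the numbers of fixed points of $x$, $y$ and $xy$.

\begin{lemma}\label{join}
The join is a diagram, and $v(\D(k)\ov\D)=v(\D)+v(\ov\D)-(4,0,0)$.
\end{lemma}

\begin{proof}
Since $\sigma$ commutes with $x$, we have $(\sigma x)^2=1$, and the fixed points of $\sigma x$ are those of $x$ other than $a,b,\bar a,\bar b$. Any cycle of $xy$ meeting $H$ is a $7$-cycle $(u_0,\ldots,u_6)$ meeting it in exactly two points, say $u_0$ and $u_i$. In $\sigma xy$, this cycle and its counterpart in $\ov\D$ are replaced by
\[(u_0,\bar u_1,\ldots,\bar u_i,u_{i+1},\ldots,u_6)\quad\hbox{and}\quad
(\bar u_0,u_1,\ldots,u_i,\bar u_{i+1},\ldots,\bar u_6).\]
All other cycles are unchanged, so $(\sigma xy)^7=1$, with the same fixed points as before. Finally, each point of $H$ lies in the same orbit of $\langle\sigma x,y\rangle$ as its counterpart. These orbits are therefore invariant under $\sigma$, $x$ and $y$, so there is only one.
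\end{proof}

A handle lying in unchanged cycles of $xy$ remains a handle in the join, so the operation can be repeated.

The effect on zigzags is immediate from the definition. The points $a,b$ are fixed by $x$, and $ay,by$ by $x'$, so they are ends of paths. A join of any type connects each of them by an edge to its counterpart in $\ov\D$. For $k=1,2$ nothing else changes. For $k=*$ the points $ay,by,\bar ay,\bar by$ form a zigzag of size $4$, and there is one further change:
\[
\{ay^2,by^2\},\ \{\bar ay^2,\bar by^2\}\quad\hbox{are replaced by}\quad
\{ay^2,\bar by^2\},\ \{by^2,\bar ay^2\}
\]
as edges of $x'$.

\subsection{The five basic diagrams}

Each diagram below has points $1,\ldots,n$. In each, $y=(1,2,3)(4,5,6)\cdots$, except that $y$ fixes $13$ and $14$ in $\A$, and $28$ in $\E$. Put
\[\xi=(2,6)(3,7)(5,10)(9,13)(11,15),\qquad \zeta=(1,2,4,5,11,13,7).\]
We define $x$, and then list $xy$ and the zigzags, which are read off from $x$ and $y$. Paths are in square brackets. A vertical bar marks the edge $\{ay^2,by^2\}$ belonging to a $(*)$-handle.

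{\small
\medskip\noindent{\bf Diagram $\A$.} Degree $14$, $v=(2,2,0)$, with $(1)$-handle $(1,2)$.
\begin{align*}
x={}&(3,4)(5,10)(6,7)(8,13)(9,11)(12,14),\\
xy={}&(1,2,3,5,11,7,4)(6,8,13,9,12,14,10),\\
\hbox{zigzags: }&[1,5,10,14,12,7,6,11,9,13,8,4,3],\ [2].
\end{align*}

\noindent{\bf Diagram $\C$.} Degree $21$, $v=(5,0,0)$, with $(1)$-handle $(19,20)$, $(2)$-handle $(1,4)$ and $(*)$-handle $(4,12)$.
\begin{align*}
x={}&\xi\,(8,18)(14,16)(17,21),\\
xy={}&\zeta\,(3,8,16,15,12,10,6)(9,14,17,19,20,21,18),\\
\hbox{zigzags: }&[1,8,18,19],\ [2,6\mid 11,15,17,21],\\
&[4,3,7,14,16,9,13,12],\ [5,10],\ [20].
\end{align*}

\noindent{\bf Diagram $\E$.} Degree $28$, $v=(4,1,0)$, with $(1)$-handle $(25,26)$ and $(2)$-handle $(1,4)$.
\begin{align*}
x={}&\xi\,(8,16)(12,19)(14,28)(17,22)(18,20)(21,23)(24,27),\\
xy={}&\zeta\,(3,8,17,23,19,10,6)(9,14,28,15,12,20,16)\\
&(18,21,24,25,26,27,22),\\
\hbox{zigzags: }&[1,8,16,21,23,18,20,10,5],\ [2,6,11,15,28,14,7,3,4],\\
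&[25,22,17,9,13,12,19,24,27],\ [26].
\end{align*}

\noindent{\bf Diagram $\F$.} Degree $30$, $v=(2,0,2)$, with $(2)$-handle $(1,4)$.
\begin{align*}
x={}&\xi\,(8,19)(12,23)(14,16)(17,20)(18,22)\\
&(21,25)(24,28)(26,27)(29,30),\\
xy={}&\zeta\,(3,8,20,18,23,10,6)(9,14,17,21,26,25,19)\\
&(12,24,29,28,22,16,15)(27)(30),\\
\hbox{zigzags: }&[1,8,19,26,27,25,21,18,22,29,30,28,24,10,5],\\
&[2,6,11,15,17,20,9,13,12,23,16,14,7,3,4].
\end{align*}

\noindent{\bf Diagram $\R$.} Degree $36$, $v=(4,0,1)$, with $(2)$-handle $(1,4)$ and $(*)$-handle $(17,21)$.
\begin{align*}
x={}&\xi\,(8,25)(12,28)(14,16)(18,19)(20,22)(23,27)\\
&(24,29)(26,31)(30,32)(33,34)(35,36),\\
xy={}&\zeta\,(3,8,26,32,28,10,6)(9,14,17,18,20,23,25)\\
&(12,29,22,21,19,16,15)(24,30,33,35,34,31,27)(36),\\
\hbox{zigzags: }&[1,8,25,24,29,10,5],\ [2,6,11,15,17],\ [18,19],\\
&[4,3,7,14,16\mid 20,22,30,32,27,23,21],\\
&(9,13,12,28,33,34,36,35,31,26)\ \hbox{(closed)}.
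\end{align*}
}

In any copy of $\C$ we will use at most one of the handles $(1,4)$ and $(4,12)$. Apart from these two, different handles lie in different cycles of $xy$, so they can be used independently. The equation
\begin{equation}\label{RH}
n=21\alpha+28\beta+36\gamma-84
\end{equation}
(the Riemann--Hurwitz formula in genus $0$) holds for the five basic diagrams. By Lemma~\ref{join} it holds for every diagram built from them by joins.

\subsection{Zigzags in chains}

For $\D=\E$ or $\F$ and $j\ge0$, let
\[\D\R^j=\D(2)\R(*)\R(2)\R(*)\cdots\]
be the chain with $j$ copies of $\R$. It ends in an unused handle, of type $2$ if $j$ is even and of type $*$ if $j$ is odd. We can attach $\C$ there in either case, and $\E$ when $j$ is even; for $\D=\F$ this gives diagrams $\F\R^j\C$ and $\F\R^j\E$. We also put
\[\E\E=\E(2)\E,\qquad \E\C=\E(2)\C,\qquad \C\C=\C(*)\C.\]
All further joins will have type $1$.

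In a $(1)$-handle $(a,b)$ the point $b=ay$ is a zigzag by itself. We say that the handle has {\em weight\/} $s$ if $a$ and $by$ are the two ends of a path of size $s$. It has weight $(s,s')$ if they are ends of different paths, of sizes $s$ and $s'$ respectively. Apart from a zigzag of size $2$, a $(1)$-join thus creates zigzags of sizes
\begin{equation}\label{rule}
\begin{array}{ll}
s+t&\hbox{from weights $s$ and $t$},\\
s+t+t'&\hbox{from weights $s$ and $(t,t')$},\\
s+t\ \hbox{ and }\ s'+t'&\hbox{from weights $(s,s')$ and $(t,t')$}.
\end{array}
\end{equation}
Since our primes will be $11$ and $19$, zigzags of size at most $10$ which take part in no further join can be ignored.

\begin{lemma}\label{parts}
For each diagram in Table~\ref{partstable}, the $(1)$-handles have the weights shown, and no zigzag contributes to the weights of two handles. Every other zigzag has size at most $10$ or a size in the last column. In the last two rows there is exactly one zigzag of size $22$: it is closed, and consists of the paths from $1$ to $5$ in $\F$ and in the first copy of $\R$.
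\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Diagram & Weights of $(1)$-handles & Other possible sizes\\
\hline\hline
$\A$ & $13$ & \\
$\C$, $\C\C$ & $(4,6)$ at each & $16$\\
$\E$, $\E\E$ & $9$ at each & $18$\\
$\E\C$ & $9$ in $\E$, and $(15,23)$ in $\C$ & \\
$\E\R^j$ & $9$ & $14,\ 16,\ 17j+9$\\
$\F\R^j\E$ \ ($j\ge2$ even) & $9$ & $14,\ 16,\ {\bf 22},\ 17j+24$\\
$\F\R^j\C$ \ ($j\ge1$) & $(s_j,\,17j+29)$ & $14,\ {\bf 22}$\\
\hline
\end{tabular}
\caption{Zigzags before $(1)$-joins; $s_j=4$ for odd $j$, and $s_j=13$ for even $j$.}
\label{partstable}
\end{table}

\begin{proof}
The entries for $\A,\C,\E$ come directly from the lists. Say that a $(2)$-handle $(1,4)$ has {\em returns\/} $s,l$ if $1$ and $5$ are the ends of a path of size $s$, and $2$ and $4$ are the ends of a path of size $l$. The returns are $9,9$ in $\E$, and $15,15$ in $\F$. At such a handle,
\begin{itemize}
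\item attaching $\E$ gives closed zigzags of sizes $s+9$ and $l+9$;
\item attaching $\C$ gives a path of size $s+6$ from its point $19$ to its point $10$, and one of size $l+14$ from its point $21$ to its point $12$;
\item attaching $\R$ gives a closed zigzag of size $s+7$, and a path $P$ of size $l+17$ from its point $17$ to its point $21$.
\end{itemize}
In the last case, suppose that we go on to make a $(*)$-join with a copy of $\R$ or $\C$, whose points we write with bars. This cuts $P$ between $16$ and $20$. With $\R$, the pieces become part of the path
\[\bar2\cdots\ov{17},\quad 17\cdots16,\quad \ov{20}\cdots\ov{21},\quad 21\cdots20,\quad \ov{16}\cdots\bar4,\]
so the new $(2)$-handle has returns $7,\ |P|+17$. With $\C$, they become part of the path
\[\bar2,\ \bar6,\quad 20\cdots21,\quad \ov{12}\cdots\bar4,\quad 17\cdots16,\quad \ov{11}\cdots\ov{21},\]
so the new $(1)$-handle has weight $(4,|P|+14)$.

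It follows by induction that each copy of $\R$ adds $17$ points to one long path, which starts with size $9$ in $\E$ or $15$ in $\F$. A final $\E$ adds $9$ points to it, and a final $\C$ adds $14$. The first $(2)$-join with $\R$ closes a zigzag of size $9+7$ or $15+7$, and each later one closes a zigzag of size $7+7$. This gives all the entries except those for $\C\C$. There the two paths of size $8$ close up to a zigzag of size $16$, while the two paths of size $6$ exchange their first two points.
\end{proof}

For $e,c\ge0$, define the {\em tail\/} $\T(e,c)$ as follows. Write down $e$ letters $\E$ followed by $c$ letters $\C$, and group them in pairs from the left, leaving the last letter alone if $e+c$ is odd. Then connect consecutive groups by $(1)$-joins between their adjacent letters. For example,
\[\T(3,4)=\E\E+\E\C+\C\C+\C.\]
A tail is always attached to another diagram by the $(1)$-handle in its first letter. This has weight $9$ if $e\ge1$, and $(4,6)$ if $e=0$.

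\begin{lemma}\label{tail}
No zigzag of $\T(e,c)$ has size divisible by $11$. If $e\ge1$ and $c\ge2$, then exactly one has size divisible by $19$. It has size $19$, and contains a pair of points $u,uy$.
\end{lemma}

\begin{proof}
By~(\ref{rule}), a $(1)$-join between two letters $\E$ gives size $18$. The first $(1)$-join with a letter $\C$ on its right gives either $9+4+6=19$, or else $15+4=19$ and $23+6=29$. All later ones give $8$ and $12$. The only other possible sizes above $10$ are $15,16,18$ and $23$. If $e\ge1$ and $c\ge2$, then the join giving $19$ does occur. The resulting zigzag contains one of the paths $[25,\ldots,27]$ and $[1,\ldots,5]$ of the last $\E$, so we can take $u=27$ or $u=20$ respectively.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We will construct diagrams $\W_1$ and $\W_2$ of degree $n$, each with group $A_n$, such that
\begin{equation}\label{vectors}
v(\W_1)=(\alpha,\beta,r+7),\qquad v(\W_2)=(\alpha+8,\beta+3,r).
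\end{equation}
This proves the theorem, because conjugate subgroups of $A_n$ fix the same number of points.

\subsection{The first diagram}

Put $j=r+5$, so that $5\le j\le 11$, and write
\[n=30+36j+7k.\]
The hypothesis on $n$ gives $k\ge6$, except that $(j,k)=(11,3)$ for $n=447$ and $(j,k)=(11,5)$ for $n=461$. It also gives $k\ge13$ when $j=7$. Every integer $k\ge6$ other than $8$ has the form
\[k=3c+4e,\qquad 1\le c\le4,\quad e\ge0,\]
since $3,6,9,12$ represent the four classes mod~$(4)$. Define $\W_1$ by Table~\ref{first}, where $i=2\lfloor j/2\rfloor$. In every row it has degree $n$, and $xy$ has $j+2=r+7$ fixed points. Let $\alpha$ and $\beta$ be the numbers of fixed points of $x$ and $y$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Condition & $\W_1$ & $L$\\
\hline\hline
$e\ge1$, $j$ even & $\F\R^j\E+\T(e-1,c)$ & $17j+24$\\
$e\ge1$, $j$ odd & $\F\R^j\C+\T(e,c-1)$ & $17j+42$\\
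$e=0$ (so $c\ge2$) & $\F\R^j\C+\T(0,c-1)$ & $17j+35$\\
$k=8$ & $\F\R^i\E+\E\R^{j-i}$ & $17i+24$\\
$n=447$ & $\F\R^{11}\C$ & $216$\\
$n=461$ & $\F\R^{11}\C+\A$ & $233$\\
\hline
\end{tabular}
\caption{The diagram $\W_1$, and the size $L$ of its long zigzag.}
\label{first}
\end{table}

By Lemma~\ref{parts} and~(\ref{rule}), $\W_1$ has the closed zigzag $U$ of size $22$, and a zigzag of the size $L$ shown. Each remaining zigzag is a zigzag of the tail, or has size at most $10$, or has size $14,16,17,18,19$ or $26$. By Lemma~\ref{tail}, none of these remaining sizes is divisible by $11$.

Nor is $L$. This is clear for $216$ and $233$, and otherwise it follows from
\[17j+24\equiv17j+35\equiv6(j-7),\qquad 17j+42\equiv6(j-4)\pmod{11}.\]
Indeed, $j\not\equiv4$ mod~$(11)$ since $5\le j\le11$. In the first and fourth rows, $j$ and $i$ respectively are even numbers between $4$ and $10$. In the third row $k\le12$, so $j\ne7$.

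We now check condition~(2) of Lemma~\ref{generation} for $p=11$. All the points named lie in $\F$. The points $26,27,25$ are consecutive on $U$, so $u=25$ and $uy=26$ lie in one of its $11$-cycles, and $uy^2=27$ lies in the other. Suppose that $U$ is a union of blocks of an invariant partition into pairs. The fixed points of $xy$ also form a union of blocks, and those in $U$ are $27$ and $30$. Hence $\{27,30\}$ is a block. Applying $yx$ three times gives the blocks
\[\{21,24\},\qquad\{8,18\},\qquad\{13,14\}.\]
But $y$ sends $\{13,14\}$ to $\{14,15\}$, a contradiction. Thus $\W_1$ has group $A_n$.

\subsection{The second diagram}

Define
\[\W_2=\E\R^r+\T(\beta+2,\alpha+4).\]
By~(\ref{RH}) for $\W_1$, its degree is
\[21(\alpha+4)+28(\beta+3)+36r=21\alpha+28\beta+36(r+7)-84=n.\]
Lemma~\ref{join} gives $v(\W_2)=(\alpha+8,\beta+3,r)$, as required in~(\ref{vectors}).

Attaching the tail merges two paths of size $9$. Hence each zigzag of $\W_2$ is a zigzag of the tail, or has size at most $18$, or has size
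\[17r+9\in\{9,26,43,60,77,94,111\}.\]
None of these seven numbers is divisible by $19$. By Lemma~\ref{tail}, case~(1) of Lemma~\ref{generation} therefore applies with $p=19$. So $\W_2$ also has group $A_n$, and Theorem~\ref{main} is proved. \hfill$\square$

\subsection{A limit on further improvement}

The bound $455$ cannot be lowered beyond $420$, because $A_{419}$ is not a dHB group. If it were, its two generators $x_iy_i$ would fix different numbers of points, both congruent to $6$ mod~$(7)$, so one of them would fix $\gamma\ge13$ points. The Riemann--Hurwitz formula for the corresponding diagram, of genus $h\ge0$, reads
\[419=84(h-1)+21\alpha+28\beta+36\gamma.\]
It forces $\gamma=13$ and $12h+3\alpha+4\beta=5$, which has no solution in non-negative integers.

\end{document}
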